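\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{A Short Proof that the Periodic Joint Replenishment Problem is Strongly $\mathcal{NP}$-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cohen-Hillel and Yedidsion proved that the periodic joint replenishment problem with stationary demand, integer cycle times and an infinite horizon is strongly $\mathcal{NP}$-hard. Their reduction depends on Zhang's theorem on bounded gaps between primes. We give a short reduction from Independent Set that uses no prime numbers and needs only basic properties of greatest common divisors. The same instance shows that the problem with a finite horizon is strongly $\mathcal{NP}$-hard as well.
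\end{abstract}

\section{Introduction}

In the Joint Replenishment Problem (JRP), several commodities are bought from one supplier. Each commodity has its own ordering cost and holding cost, and the supplier adds a fixed charge for every delivery, whatever it contains. The planner must weigh the schedule that suits each commodity against the savings from shared deliveries. We consider the following version.

\begin{itemize}
\item Commodity orders: Each commodity is assigned a positive integer cycle time and is ordered at all multiples of it. This is the periodic JRP (PJRP).

\item Joint orders: The delivery charge is paid only in periods in which something is ordered. Following \cite{CY}, we call this model the General PJRP, or just the PJRP. In the Strict PJRP, deliveries are equally spaced and empty ones are charged too.

\item Demand and horizon: Demand rates are constant. The horizon is infinite, except in Section \ref{sec:finite}.
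\end{itemize}

Cohen-Hillel and Yedidsion \cite{CY} proved that this problem is strongly $\mathcal{NP}$-hard. The purpose of this paper is to give a short and elementary proof of their theorem.

\subsection{Literature review}

Arkin, Joneja and Roundy \cite{ARJ} showed that the JRP is $\mathcal{NP}$-hard when demand varies over time. Hardness results for stationary demand came more than twenty years later. For the algorithmic literature we refer to the survey \cite{KG}.

\textbf{Strict PJRP.} Schulz and Telha \cite{ST24} proved that this model is at least as hard as integer factorization, already for two commodities. They also proved it $\mathcal{NP}$-hard under randomized reductions (assuming, in their preprint, the Riemann hypothesis).

\textbf{General PJRP.} Porras and Dekker \cite{PD} gave a solution method for this model and compared it with the strict one. Schulz and Telha \cite{ST11,ST24} found a short reduction from integer factorization, which does not yield $\mathcal{NP}$-hardness. Strong $\mathcal{NP}$-hardness was established in \cite{CY}, and we know of no other proof of it. Tuisov and Yedidsion \cite{TY} built on that proof to treat real cycle times.

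The reduction in \cite{CY} is from 3SAT. It represents a Boolean variable by a commodity that chooses between two prime cycle times. Primes make the frequency of joint orders easy to compute, but the integers between the two primes must then be ruled out. This is done with a quantitative form of Zhang's theorem \cite{Zhang}, a selection procedure for the prime pairs, and Mertens' estimates.

We let each such commodity choose between two \emph{consecutive integers}, so there is nothing in between to rule out. The candidate cycle times now share factors, and their multiples overlap irregularly. Two observations deal with this. First, an unwanted interaction between two candidates disappears if we add a commodity whose cycle time is fixed at their least common multiple. Second, if all candidates lie in a short interval of large integers, then periods divisible by three of them are too rare to matter. Up to a small error, the cost is then a quadratic function of the choices, and we can arrange for its quadratic terms to be the edges of any given graph.

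Several ingredients are borrowed. From \cite{CY} we keep the division into commodities with a fixed cycle time and commodities with two possible cycle times, and the use of the former to pay for selected periods in advance. Schulz and Telha \cite{ST24} fix a cycle time by making the costs of its commodity dominant. Both papers use the fact that $ab/t+t$ has the same value at $t=a$ and $t=b$. Truncated inclusion--exclusion and the quadratic formulation of Independent Set (see \cite{BH}) are standard.

\textbf{Finite horizon.} In \cite{CY} the reduction is carried over to a horizon of exponential length, which gives $\mathcal{NP}$-hardness in the ordinary sense. A horizon of polynomial length suffices for our instance, so we obtain strong $\mathcal{NP}$-hardness.

Section \ref{sec:model} sets up the model, and Section \ref{sec:infinite} contains the whole proof of the main theorem. Section \ref{sec:finite} extends it to a finite horizon, and Section \ref{sec:summary} concludes.

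\section{Model Formulation}\label{sec:model}

An instance consists of $N$ commodities and the following data:
\begin{align*}
\lambda_c &\quad\text{the demand for commodity $c$ in each period,}\\
h_c &\quad\text{the cost of holding one unit of $c$ for one period,}\\
K_c &\quad\text{the cost of one order of $c$,}\\
K_0 &\quad\text{the joint cost, paid once in each period that has an order.}
\end{align*}
As in \cite{CY}, all our commodities have $\lambda_c=2$. A \emph{solution} $S$ assigns a positive integer cycle time $t_c$ to each commodity $c$, which is then ordered in periods $0,t_c,2t_c,\dots$. With cycle time $t$, the average ordering and holding cost of $c$ per period is its \emph{standalone cost}
\[
g_c(t)=\frac{K_c}{t}+\frac{\lambda_ch_ct}{2}=\frac{K_c}{t}+h_ct .
\]
Let $D(S)\in[0,1]$ be the long-run proportion of periods that are divisible by at least one $t_c$. It exists because the pattern of orders is periodic. The PJRP asks for a solution that minimizes
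\[
TC(S)=\sum_c g_c(t_c)+K_0D(S).
\]
The decision version asks whether $TC(S)\le\Theta$ for some $S$, where $\Theta$ is a given threshold. To prove strong $\mathcal{NP}$-hardness, we give a polynomial reduction in which all costs and the threshold are integers of polynomially bounded magnitude.

\section{$\mathcal{NP}$-Hardness of the PJRP}\label{sec:infinite}

\subsection{A reduction from Independent Set to PJRP}

\begin{definition}
Given a simple graph $G$ with vertex set $\{1,\dots,n\}$ and edge set $E$, and an integer $1\le k\le n$, Independent Set asks whether $G$ has $k$ pairwise nonadjacent vertices.
\end{definition}

This problem is $\mathcal{NP}$-complete \cite{GJ}, which is the only outside result that we use. We always write an edge as $uv$ with $u<v$. Put
\[
m=2n,\qquad X=m^{10},\qquad K_0=m^{24},\qquad M=4X^2K_0 .
\]
Vertex $v$ receives the two \emph{candidates} $a_v=X+2v-1$ and $b_v=X+2v$, so the set of all candidates is $Z=\{X+1,\dots,X+m\}$. Note that
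\begin{equation}\label{eq:range}
X<\lcm(y,z)\le (X+m)^2<2X^2\qquad\text{for all }y,z\in Z.
\end{equation}
Let $\mathcal{E}$ consist of the pairs $\{b_u,a_v\}$ with $uv\in E$, and let $\mathcal{F}$ consist of all other two-element subsets of $Z$.

A vector $x\in\{0,1\}^n$ selects $a_v$ if $x_v=0$ and $b_v$ if $x_v=1$. Thus the indicator $s_z$ that candidate $z$ is selected is given by $s_{a_v}=1-x_v$ and $s_{b_v}=x_v$. With the weights $w_z=\lfloor K_0/z\rfloor$ and $w_{y,z}=\lfloor K_0/\lcm(y,z)\rfloor$, define
\begin{equation}\label{eq:J}
J(x)=\sum_{z\in Z}w_zs_z+\sum_{\{y,z\}\in\mathcal{F}}w_{y,z}(1-s_y-s_z)-\sum_{\{y,z\}\in\mathcal{E}}w_{y,z}\,s_ys_z .
\end{equation}
Lemma \ref{lem:joint} will show that $J$ approximates the joint ordering cost. Only the last sum is nonlinear in $x$, and $-s_{b_u}s_{a_v}=x_ux_v-x_u$. Collecting terms therefore gives integers $\ell_0,\ell_1,\dots,\ell_n$ such that
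\begin{equation}\label{eq:quad}
J(x)=\ell_0+\sum_{v=1}^n\ell_vx_v+\sum_{uv\in E}w_{b_u,a_v}\,x_ux_v .
\end{equation}

We now define the PJRP instance $\Gamma$. Its joint cost is $K_0$. Each commodity $c$ has two \emph{targets} $a_c\le b_c$, which are equal or consecutive, and an integer \emph{correction} $\beta_c$. Its costs are
\begin{equation}\label{eq:costs}
K_c=Ma_cb_c,\qquad h_c=M+\beta_c .
\end{equation}
There are two sets of commodities.

\begin{itemize}
\item \emph{Constants} has one commodity $c$ for each pair $\{y,z\}\in\mathcal{F}$, with $a_c=b_c=\lcm(y,z)$ and $\beta_c=0$.

\item \emph{Variables} has one commodity for each vertex $v$, also denoted by $v$, with targets $a_v,b_v$ and $\beta_v=-\ell_v-2m^2$.
\end{itemize}
Finally, the threshold is
\[
\Theta=C-(2k-1)m^2,\qquad\text{where }C=\ell_0+\sum_cg_c(a_c).
\]

We check the size of these numbers. Eq.\ \eqref{eq:J} has $m(m+1)/2\le\frac34m^2$ terms. Each contributes to any $\ell_i$ at most its weight in absolute value, and each weight is at most $K_0/X=m^{14}$. Hence $|\ell_i|\le m^{16}$. Together with \eqref{eq:range}, this gives
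\begin{equation}\label{eq:bounds}
|\beta_c|\le K_0-1\qquad\text{and}\qquad b_c+1\le2X^2\qquad\text{for every }c.
\end{equation}
So $\Gamma$ has $N\le m^2/2$ commodities, and its costs are positive integers with $K_c\le16m^{84}$ and $M/2\le h_c\le 2M=8m^{44}$. Moreover, \eqref{eq:costs} gives
\begin{equation}\label{eq:target}
g_c(t)=M(a_c+b_c)+\beta_ct\qquad\text{for }t\in\{a_c,b_c\},
\end{equation}
so $\Theta$ is an integer of magnitude $O(m^{66})$. All these numbers can be computed in polynomial time.

\subsection{Optimality analysis}

For $x\in\{0,1\}^n$, let $S_x$ be the solution in which each commodity in \emph{Constants} uses its only target and each $v$ in \emph{Variables} uses the selected candidate $a_v+x_v$. We show that only these solutions matter, estimate their joint ordering cost, and then compare their total cost with $\Theta$.

\subsubsection{Cycle times of \emph{Constants} and \emph{Variables}}

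\begin{lemma}\label{lem:targets}
Every solution of $\Gamma$ that is not of the form $S_x$ costs more than some solution of that form.
\end{lemma}

\begin{proof}
Fix a commodity and drop its subscript. By \eqref{eq:costs},
\[
g(t+1)-g(t)=\beta+M\left(1-\frac{ab}{t(t+1)}\right).
\]
If $t\ge b$, the fraction is at most $b/(b+1)$. If $1\le t<a$, then $ab\ge(t+1)^2$ and the fraction is at least $1+1/t$. By \eqref{eq:bounds} and $M=4X^2K_0$,
\begin{equation}\label{eq:step}
\begin{aligned}
g(t+1)-g(t)&\ge M/(b+1)+\beta\ge K_0+1&&\text{for }t\ge b,\\
g(t)-g(t+1)&\ge M/t-\beta\ge K_0+1&&\text{for }1\le t<a.
\end{aligned}
\end{equation}
No integer lies strictly between $a$ and $b$. So if a cycle time is not a target, moving it one unit toward the targets saves at least $K_0+1$ in standalone cost. The joint cost always lies in $[0,K_0]$, so the total cost drops. After finitely many such moves every cycle time is a target.
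\end{proof}

\subsubsection{The joint ordering cost}

\begin{lemma}\label{lem:joint}
For every $x\in\{0,1\}^n$ we have $|K_0D(S_x)-J(x)|\le\frac{11}{12}m^2$.
\end{lemma}

\begin{proof}
Let $I(\tau)$ be $1$ if $S_x$ places an order in period $\tau$, and $0$ otherwise. The long-run average of $I$ is $D(S_x)$. Writing $[d\mid\tau]$ for the indicator that $d$ divides $\tau$, we compare $I$ with
\begin{align*}
f(\tau)=\sum_{z\in Z}s_z\,[z\mid\tau]
&+\sum_{\{y,z\}\in\mathcal{F}}(1-s_y-s_z)\,[\lcm(y,z)\mid\tau]\\
&-\sum_{\{y,z\}\in\mathcal{E}}s_ys_z\,[\lcm(y,z)\mid\tau].
\end{align*}
This expression has at most $\frac34m^2$ terms, with coefficients in $\{-1,0,1\}$. Let $\bar f$ be its long-run average. Since $[d\mid\tau]$ has average $1/d$, the number $K_0\bar f$ is the right side of \eqref{eq:J} with the weights left unrounded. Hence
\begin{equation}\label{eq:round}
|K_0\bar f-J(x)|\le\tfrac34m^2 .
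\end{equation}

If at most two candidates divide $\tau$, then $f(\tau)=I(\tau)$. Indeed, the commodity in \emph{Constants} for $\{y,z\}$ is ordered exactly when both $y$ and $z$ divide $\tau$, so the possible cases are as follows.
\begin{center}
\begin{tabular}{lll}
Candidates dividing $\tau$ & $f(\tau)$ & $I(\tau)$\\ \hline
none & $0$ & $0$\\
only $z$ & $s_z$ & $s_z$\\
a pair $\{y,z\}\in\mathcal{F}$ & $s_y+s_z+(1-s_y-s_z)$ & $1$\\
a pair $\{y,z\}\in\mathcal{E}$ & $s_y+s_z-s_ys_z$ & $\max(s_y,s_z)$
\end{tabular}
\end{center}

The remaining periods are divisible by three distinct candidates $z_1,z_2,z_3$. The greatest common divisor of two distinct candidates divides their difference, so it is less than $m$. Since $\gcd(\lcm(z_1,z_2),z_3)\le\gcd(z_1,z_3)\gcd(z_2,z_3)$, we have
\[
\lcm(z_1,z_2,z_3)\ge\frac{z_1z_2z_3}{\gcd(z_1,z_2)\gcd(z_1,z_3)\gcd(z_2,z_3)}\ge\frac{X^3}{m^3}.
\]
Summing over all triples, the proportion of these periods is at most
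\[
\binom m3\frac{m^3}{X^3}\le\frac{m^6}{6X^3}=\frac1{6K_0}.
\]
In each of them $|f(\tau)-I(\tau)|\le\frac34m^2+1\le m^2$. Thus $K_0|\bar f-D(S_x)|\le\frac16m^2$, and adding \eqref{eq:round} proves the lemma.
\end{proof}

\subsubsection{Proof that solving $\Gamma$ solves Independent Set}

\begin{theorem}\label{thm:main}
The PJRP with stationary demand, integer cycle times and an infinite horizon is strongly $\mathcal{NP}$-hard.
\end{theorem}

\begin{proof}
The numbers in $\Gamma$ and the threshold $\Theta$ are polynomially bounded integers. It remains to show that $G$ has an independent set of size $k$ if and only if $\Gamma$ has a solution of cost at most $\Theta$.

By \eqref{eq:target}, the standalone costs in $S_x$ add up to $\sum_cg_c(a_c)+\sum_v\beta_vx_v$. Combining this with Lemma \ref{lem:joint}, Eq.\ \eqref{eq:quad} and $\beta_v+\ell_v=-2m^2$, we obtain
\begin{equation}\label{eq:total}
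TC(S_x)=C-2m^2\sum_{v=1}^nx_v+\sum_{uv\in E}w_{b_u,a_v}\,x_ux_v+\varepsilon(x),\qquad|\varepsilon(x)|<m^2 .
\end{equation}
If $x$ is the indicator vector of an independent set of size $k$, the sum over $E$ vanishes, and $TC(S_x)<C-2km^2+m^2=\Theta$.

Conversely, suppose that some solution costs at most $\Theta$. By Lemma \ref{lem:targets}, so does some $S_x$. Let $U=\{v:x_v=1\}$, and let $e$ be the number of edges with both ends in $U$. By \eqref{eq:range}, each $w_{b_u,a_v}$ is at least $\lfloor K_0/(2X^2)\rfloor=m^4/2\ge2m^2$. So \eqref{eq:total} gives
\[
C-2m^2(|U|-e)-m^2<TC(S_x)\le C-(2k-1)m^2 .
\]
Hence $|U|-e>k-1$. Deleting one end of each of the $e$ edges from $U$ leaves an independent set of size at least $k$.
\end{proof}

The instance $\Gamma$ does not depend on $k$. The last step therefore turns any optimal solution of $\Gamma$ into a maximum independent set of $G$. Thus finding optimal cycle times is strongly $\mathcal{NP}$-hard even if their cost need not be reported.

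\section{$\mathcal{NP}$-Hardness of the PJRP with a finite horizon}\label{sec:finite}

Now let the periods be $0,1,\dots,T-1$, where $T$ is part of the input. For a cycle time $t$, write $T=qt+r$ with $0\le r<t$. Commodity $c$ is ordered $\lceil T/t\rceil$ times, and each of its $q$ complete cycles has holding cost $h_ct^2$. The last $r$ periods have holding cost $H=h_cr^2$ if the last order covers only the remaining demand, and $H=h_cr(2t-r)$ if it is a full lot. We use only that $h_cr^2\le H\le h_ct^2$, so either convention may be adopted. The average standalone cost is
\[
\tilde g_c(t)=\frac{K_c\lceil T/t\rceil+qh_ct^2+H}{T},
\]
and the joint cost is $K_0$ times the proportion of the $T$ periods that have an order.

\begin{theorem}
The PJRP with stationary demand, integer cycle times and a finite horizon is strongly $\mathcal{NP}$-hard.
\end{theorem}

\begin{proof}
Keep $\Gamma$ and $\Theta$, and take $T=m^{100}$. It suffices to check that Lemma \ref{lem:targets} and Eq.\ \eqref{eq:total} remain true, since the rest of the proof of Theorem \ref{thm:main} then applies unchanged. For $t\le16X^2$, the bounds on $K_c$ and $h_c$ give
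\begin{equation}\label{eq:finite}
|\tilde g_c(t)-g_c(t)|\le\frac{K_c+h_ct^2}{T}\le\frac{2064\,m^{84}}{m^{100}}\le m^{-4}.
\end{equation}

We begin with Lemma \ref{lem:targets}. If $t\le16X^2$ is not a target, then by \eqref{eq:step} and \eqref{eq:finite} a move toward the targets saves at least $K_0+1-2m^{-4}>K_0$ in standalone cost. Now let $t>16X^2$. We have $qt\ge T/2$ when $t\le T$, and $r=T$ when $t>T$. Hence $\tilde g_c(t)\ge\frac12h_c\min(t,T)\ge8h_cX^2$. On the other hand,
\[
\tilde g_c(a_c)\le Mb_c+h_ca_c+1\le6h_cX^2+1 .
\]
Replacing $t$ by $a_c$ therefore saves at least $2h_cX^2-1>K_0$. The joint cost still lies in $[0,K_0]$, so the lemma follows as before.

We turn to \eqref{eq:total}. By \eqref{eq:finite}, the sum of the standalone costs in $S_x$ changes by at most $Nm^{-4}\le\frac18$. For the joint cost, repeat the proof of Lemma \ref{lem:joint} with averages over the $T$ periods. The average of $[d\mid\tau]$ is now within $1/T$ of $1/d$. Applying this to each term of $f$ and to each triple increases the bound of that lemma by at most
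\[
\frac{K_0}{T}\left(\frac34m^2+m^2\binom m3\right)\le\frac{m^{29}}{T}<\frac18 .
\]
So \eqref{eq:total} holds with $|\varepsilon(x)|\le\frac{11}{12}m^2+\frac14<m^2$.
\end{proof}

\section{Summary}\label{sec:summary}

We have given an elementary proof of the theorem of Cohen-Hillel and Yedidsion that the PJRP with integer cycle times is strongly $\mathcal{NP}$-hard. It rests on two lemmas: large standalone costs confine each cycle time to one value or to two consecutive values, and on these values the joint cost is close to an explicit quadratic function. The instance has $O(n^2)$ commodities and polynomially bounded integer data, and it remains hard over a horizon of polynomial length. The argument uses both the integrality of the cycle times and the absence of a charge for empty deliveries, so it does not address the continuous model of \cite{TY} or the Strict PJRP.

\begin{thebibliography}{99}

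\bibitem{ARJ} E. Arkin, D. Joneja and R. Roundy. Computational complexity of uncapacitated multi-echelon production planning problems. \emph{Operations Research Letters} 8(2):61--66, 1989.

\bibitem{BH} E. Boros and P. L. Hammer. Pseudo-Boolean optimization. \emph{Discrete Applied Mathematics} 123:155--225, 2002.

\bibitem{CY} T. Cohen-Hillel and L. Yedidsion. The periodic joint replenishment problem is strongly $\mathcal{NP}$-hard. \emph{Mathematics of Operations Research} 43(4):1269--1289, 2018. Our comparisons refer to the preprint, arXiv:1511.02454.

\bibitem{GJ} M. R. Garey and D. S. Johnson. \emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}. Freeman, 1979.

\bibitem{KG} M. Khouja and S. Goyal. A review of the joint replenishment problem literature: 1989--2005. \emph{European Journal of Operational Research} 186(1):1--16, 2008.

\bibitem{PD} E. Porras and R. Dekker. A solution method for the joint replenishment problem with correction factor. \emph{International Journal of Production Economics} 113(2):834--851, 2008.

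\bibitem{ST11} A. S. Schulz and C. Telha. Approximation algorithms and hardness results for the joint replenishment problem with constant demands. In \emph{Algorithms -- ESA 2011}, LNCS 6942, 628--639. Springer, 2011.

\bibitem{ST24} A. S. Schulz and C. Telha. Integer factorization: Why two-item joint replenishment is hard. \emph{Operations Research} 72(3):1192--1202, 2024. Preprint: arXiv:2007.09045.

\bibitem{TY} A. Tuisov and L. Yedidsion. The continuous joint replenishment problem is strongly $\mathcal{NP}$-hard. arXiv:2006.05310, 2020.

\bibitem{Zhang} Y. Zhang. Bounded gaps between primes. \emph{Annals of Mathematics} 179(3):1121--1174, 2014.

\end{thebibliography}

\end{document}
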